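\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Weak orders one and two for the stochastic heat equation]{Weak orders one and two for approximations of the stochastic heat equation with nonlinear multiplicative white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weak error of space-time approximations of
\[
\partial_t u=Au+f(u)+\sigma(u)\xi ,
\]
where $A$ is the Dirichlet Laplacian on $(0,1)$, $\xi$ is space-time white noise, and $f,\sigma$ are smooth and bounded. The operator $A$ is replaced by a finite-dimensional operator $A_0$, and time is discretized by the implicit Euler method with step $k$.

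Put $D=k+\|A^{-1}-A_0^{-1}P_0\|_{L^\infty\to L^\infty}$. We prove that the weak error is $O(D^{1/2})$. It drops to $O(D\log^2D)$ after an explicit correction, which is read off from the diagonal of the resolvent kernels.

For piecewise linear finite elements with mesh size $h$ this gives the sharp weak rate $h+k^{1/2}$ for non-affine $\sigma$. The corrected method has weak order two in space and one in time, up to logarithms. These are four times the strong orders.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the approximation in law of the equation
\begin{equation}\label{SHE}\tag{SHE}
\left\{\begin{aligned}
\partial_tu(t,x)&=Au(t,x)+f(u(t,x))+\sigma(u(t,x))\,\xi(t,x),\quad t\in(0,T],\\
u(0,x)&=u_0(x).
\end{aligned}\right.
\end{equation}
Here $A=\partial_x^2$ with Dirichlet conditions on $(0,1)$, $\xi$ is space-time white noise, and $u_0$ is bounded.

Standard schemes with mesh size $h$ and time step $k$ have strong error of order $h^{1/2}+k^{1/4}$, and this cannot be improved; see \cite{Gy,Wa05,DG}. The weak error $\E\Phi(u(T))-\E\Phi(U^N)$ is expected to have twice these orders. The case of a non-affine diffusion coefficient was left open by Debussche \cite[Remark 2.3]{De} and has since been settled for several particular discretizations. As far as we know, it has remained open for finite elements. We solve that problem, and then show that a small modification of the method doubles the orders once more.

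Let $X_0$ be a finite-dimensional space with orthogonal projection $P_0$, and let $A_0$ be an operator on $X_0$. Let $U^N$, $Nk=T$, be the implicit Euler approximation of \eqref{SHE} with $A$ replaced by $A_0$. Following Cox and Hausenblas \cite{CH}, we measure the perturbation by one resolvent difference, and set
\[
D=k+\|A^{-1}-A_0^{-1}P_0\|_{\infty\to\infty}.
\]
Under a sectoriality assumption on $A_0$, Theorem \ref{t:one} states that
\[
|\E\Phi(u(T))-\E\Phi(U^N)|\lesssim D^{1/2}.
\]

The leading part of this error has a simple origin: the scheme gets the local variance of the solution wrong. If $r$ and $r_0$ are the resolvent kernels of $A$ and $A_0$, then the variance defect at $x$ is
\begin{equation}\label{v}
v(x)=\tfrac12\big[r_0(0;x,x)-r(0;x,x)-r_0(2/k;x,x)\big].
\end{equation}
Let $\tilde U^N$ be obtained from the same scheme with the coefficients
\begin{equation}\label{corr}
\tilde f=f-\tfrac12v\,\sigma^2f'',\qquad \tilde\sigma=\sigma-\tfrac12v\,\sigma(\sigma\sigma')'.
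\end{equation}
Theorem \ref{t:two} states that, if the resolvent kernel of $A_0$ is localized, then
\[
|\E\Phi(u(T))-\E\tilde\Phi(\tilde U^N)|\lesssim D\log^2D
\]
for test functions $\Phi(u)=\varphi(\int\psi(x,u(x))\,dx)$. Here $\tilde\Phi$ arises by correcting $\psi$ in the same way as $f$. For cylindrical test functions $\psi$ is linear in $u$, and $\tilde\Phi=\Phi$.

For finite elements we have $D\le h^2+k$. The two bounds then read $h+k^{1/2}$ and $(h^2+k)\log^2(h^2+k)$, and the first is attained. See Theorem \ref{t:fem}.

Let us compare this with earlier work. For additive noise and linear equations, weak rates for finite elements go back to \cite{DP}. Debussche \cite{De} treated time discretization, and Andersson and Larsson \cite{AL} treated finite elements, with multiplicative noise. Both assume a smoothing property of the second derivative of the diffusion, which excludes composition with a non-affine $\sigma$. That assumption was removed for spectral Galerkin approximations in \cite{CJK} and for Euler-type schemes in \cite{JK}, for coefficients that are Fr\'echet smooth on a Hilbert space. Composition operators are covered in \cite{HJK} for discretizations of the noise, and by Br\'ehier and Debussche \cite{BD} for the implicit Euler scheme without space discretization. The orders obtained in these works for white noise are $1-\eps$ in space and $\frac12-\eps$ in time.

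Higher orders are known for additive noise; see for example \cite{JKl,BV,DGK}. We know of no earlier method with weak order above $1$ in space or $\frac12$ in time for non-affine $\sigma$. Raising the weak order by modifying the coefficients is a familiar device for ordinary stochastic differential equations \cite{ACVZ}.

Our starting point is the method of \cite{CH}, where strong errors are studied. There, a resolvent identity turns one resolvent difference into a bound for the difference of two semigroups, and this difference is then handled as a convolution kernel with no semigroup property. We write both \eqref{SHE} and the scheme as Volterra equations, with kernels $p$ and $q$, and differentiate the expectation along the segment from $p$ to $q$. Interpolation followed by Gaussian integration by parts is in the spirit of \cite{CKL}. To recover a Markov property we use the whole future input as state variable, as in \cite{VZ}.

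The main obstacle is that the fourth power of the heat kernel is not integrable, so moment bounds for second variations are unavailable. It was seen in \cite{BD} that one should integrate by parts before estimating. We do this in a finite system, where it leads to closed identities involving first variations only (Lemma \ref{l:id}).

Section \ref{s:prelim} fixes the assumptions and contains the estimates for finite systems. The two general theorems are proved in Section \ref{s:main}, and Section \ref{s:fem} deals with finite elements.

\subsection*{Notation}
The norm of $L^r(0,1)$ is $\|\cdot\|_r$, and $\|\cdot\|_{r\to s}$ is the operator norm from $L^r$ to $L^s$. The space $C_b^m$ consists of the bounded functions with bounded continuous derivatives up to order $m$. For functions of $(x,u)$, primes denote derivatives in $u$. We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$. The constant $C$ may depend on $T$, $\|u_0\|_\infty$ and the constants in the assumptions, but never on a discretization parameter.

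\section{Preliminaries}\label{s:prelim}

\subsection{The heat semigroup}
Let $S(\tau)=e^{\tau A}$, with kernel $p_\tau(x,y)$. Let $R(\lambda)=(\lambda-A)^{-1}$, with kernel $r(\lambda;x,y)$. We use the following standard bounds, where $0<\tau\le\tau'$ and $m=0,1,2$:
\begin{gather}
0\le p_\tau(x,y)\le(4\pi\tau)^{-1/2}e^{-|x-y|^2/(4\tau)},\label{heat1}\\
\|A^mS(\tau)\|_{\infty\to\infty}+\tau^{1/2}\|A^mS(\tau)\|_{1\to\infty}\lesssim\tau^{-m},\label{heat2}\\
\int_0^1|p_\tau(x,y)-p_{\tau'}(x',y)|\,dy\lesssim\tau^{-1/2}\big(|x-x'|+(\tau'-\tau)^{1/2}\big).\label{heat3}
\end{gather}
Moreover, $\|\lambda R(\lambda)\|_{\infty\to\infty}$ is bounded on each sector $|\arg\lambda|\le\vartheta<\pi$.

\subsection{The equation and the scheme}
Let $X_0\subset C[0,1]$ be finite-dimensional, and let $P_0$ be the $L^2$-orthogonal projection onto $X_0$. Let $A_0$ be symmetric and negative definite on $X_0$. Write $R_0(\lambda)=(\lambda-A_0)^{-1}P_0$, with kernel $r_0(\lambda;x,y)$. Fix $K>0$ and $\vartheta\in(\frac\pi2,\pi)$. In {\bf(A)} and {\bf(L)}, $\lambda\ne0$ ranges over the sector $|\arg\lambda|\le\vartheta$.

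\begin{description}
\item[(A)] $|\lambda|\,\|R_0(\lambda)\|_{\infty\to\infty}+|\lambda|^{1/2}\|R_0(\lambda)\|_{1\to\infty}\le K$.
\item[(L)] $|\lambda|\,|x-y|\,|r_0(\lambda;x,y)|\le K$ for all $x,y\in[0,1]$.
\item[(T)] $\Phi:L^2(0,1)\to\R$ is Lipschitz with constant $K$. It is of class $C^3$ on each finite-dimensional subspace of $L^\infty(0,1)$, and there
\begin{align*}
|\Phi''(u)(a,b)|&\le K\|a\|_2\|b\|_2,\\
|\Phi'''(u)(a,b,c)|&\le K\big(\|abc\|_1+\|a\|_2\|b\|_2\|c\|_2\big).
\end{align*}
\end{description}

Condition {\bf(T)} holds for every function on $L^2(0,1)$ with three bounded continuous derivatives. It also holds for
\begin{equation}\label{Phi}
\Phi(u)=\varphi\Big(\int_0^1\psi(x,u(x))\,dx\Big),
\end{equation}
if $\psi:(0,1)\times\R\to\R^d$ is measurable, $\psi(\cdot,0)$ is bounded, and $\varphi$ and $\psi(x,\cdot)$ have uniformly bounded continuous derivatives of orders $1,2,3$.

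Let $k=T/N$. The scheme is given by $U^0=P_0u_0$ and
\begin{equation}\label{scheme}
(I-kA_0)U^{m+1}=U^m+kP_0f(U^m)+P_0[\sigma(U^m)\xi_m].
\end{equation}
The last term is the element of $X_0$ whose inner product with $\chi\in X_0$ equals $\int_{mk}^{(m+1)k}\int_0^1\chi\,\sigma(U^m)\,d\xi$. We use the same scheme when the coefficients also depend on $x$.

Put $B=(I-kA_0)^{-1}P_0$ and $B^0=P_0$. For $z=(t,x)$ and $z'=(t',y)$ with $t'<t$, let $p(z,z')=p_{t-t'}(x,y)$. Let $q(z,z')$ be the kernel of $B^m$ at $(x,y)$ if $m=\lfloor t/k\rfloor-\lfloor t'/k\rfloor\ge1$, and let $q(z,z')=0$ otherwise. Consider the equation
\begin{equation}\label{volt}
u(z)=g(z)+\int_{(0,t)\times(0,1)}\kappa(z,z')\big[f(u(z'))\,dz'+\sigma(u(z'))\,\xi(dz')\big].
\end{equation}
The mild solution of \eqref{SHE} in the sense of \cite{Wa86} solves it with $\kappa=p$ and $g=g_p:=S(t)u_0$. The function $t\mapsto U^{\lfloor t/k\rfloor}$ solves it with $\kappa=q$ and $g=g_q:=B^{\lfloor t/k\rfloor}u_0$.

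\subsection{Estimates for finite Volterra systems}\label{ss:finite}
Fix $n\in\mathbb N$ and put $\delta=T/n$. Divide $(0,1)$ into $n$ equal intervals. If $I$ is one of them, we call $[t,t+\delta)\times I$, for $t\in\{0,\delta,\dots,T-\delta\}$, a \emph{bulk cell} at time $t$. We call $\{T\}\times I$ a \emph{terminal cell}.

Cell $i$ has a time $t_i$, a spatial midpoint $x_i$ and a mass $m_i$. The mass is $\delta/n$ for bulk cells and $1/n$ for terminal cells. The bulk cells are numbered $1,\dots,n^2$ so that $t_i$ is nondecreasing. We write
\[
\tau_{ij}=t_i-t_j,\qquad s_i=T-t_i,\qquad \la a\ra_t=\frac1n\sum_{i:\,t_i=t}a_i .
\]

Let $(\pi_{ij})$ be a matrix with $\pi_{ij}=0$ unless $t_i>t_j$, and denote its columns by $\pi_j$. We assume that
\begin{equation}\label{pi}
|\pi_{ij}|\lesssim\tau_{ij}^{-1/2},\qquad \la|\pi_{\cdot j}|\ra_t+\la|\pi_{i\cdot}|\ra_t\lesssim1 .
\end{equation}
Let $f_j,\sigma_j$ be uniformly bounded in $C_b^3$, and let $\Phi$ satisfy {\bf(T)}. We apply $\Phi$ to a vector through the step function formed by its terminal coordinates.

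Take independent $w_j\sim N(0,m_j)$, put $\alpha_j=m_jf_j+w_j\sigma_j$, and consider the recursion
\begin{equation}\label{rec}
\theta^{j+1}=\theta^j+\pi_j\,\alpha_j(\theta^j_j),\qquad j=1,\dots,n^2 .
\end{equation}
It may be started at any stage $j$ from any vector. Its final value is denoted by $u$, so that $u_j=\theta_j^j$. Coefficients with index $j$ are always evaluated at $u_j$. We define
\begin{gather*}
V_j(\theta)=\E[\Phi(u)\mid\theta^j=\theta],\\
Y_j=V_{j+1}'(\theta^{j+1})\pi_j,\qquad Z_j=V_{j+1}''(\theta^{j+1})(\pi_j,\pi_j).
\end{gather*}
For fixed $n$, the first three derivatives of $V_j$ are bounded and continuous.

A direction $a$ is transported by the linearized recursion $a^{l+1}=a^l+\pi_l\alpha_l'a^l_l$. We denote its final value by $\hat a$, and put
\[
Y_l[a]=V''_{l+1}(\theta^{l+1})(\pi_l,a^{l+1}),\qquad Z_l[a]=V'''_{l+1}(\theta^{l+1})(\pi_l,\pi_l,a^{l+1}).
\]
For the direction $\pi_j$, started at stage $j+1$, we denote $\hat a$, $\hat a_i$, $Y_i[a]$ and $Z_i[a]$ by $\zeta_j$, $\zeta_{ij}$, $Y_{ij}$ and $Z_{ij}$. Thus $\zeta_{ij}=0$ unless $t_i>t_j$, and in that case
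\begin{gather}
\zeta_{ij}=\pi_{ij}+\sum_{t_j<t_l<t_i}\pi_{il}\,\alpha_l'\,\zeta_{lj},\label{zeta}\\
\partial_{w_j}u_i=\sigma_j\zeta_{ij},\qquad\partial_{w_j}Y_i=\sigma_jY_{ij},\qquad\partial_{w_j}Z_i=\sigma_jZ_{ij}.\label{dw}
\end{gather}

We shall use the following inequality for $a,b\in[0,1)$, $\beta>0$ and $r,s\in\delta\mathbb N$. It follows by splitting the sum at $s/2$:
\begin{equation}\label{gr}
\delta\sum_{0<r<s}r^{-a}e^{-\beta r}(s-r)^{-b}\le C_{a,b}\,\beta^{a-1}s^{-b}.
\end{equation}
In particular, suppose that $0\le y(s)\lesssim s^{-b}+\delta\sum_{0<r<s}r^{-1/2}y(s-r)$ for $s\le T$. Considering $\max_se^{-\beta s}s^by(s)$ for large $\beta$, we find $y(s)\lesssim s^{-b}$. We refer to this as Gronwall's lemma.

\begin{lemma}\label{l:tan}
Let $\varrho_{ij}$ be the supremum of $\|\zeta_{ij}\|_{L^4(\Omega)}$ over all starting values $\theta^{j+1}$. Then
\[
\varrho_{ij}\lesssim\tau_{ij}^{-1/2},\qquad\la\varrho_{\cdot j}\ra_t\lesssim1,\qquad\la\varrho^2_{\cdot j}\ra_t\lesssim(t-t_j)^{-1/2}.
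\]
\end{lemma}

\begin{proof}
Apply the inequalities of Burkholder, Minkowski and Cauchy--Schwarz to \eqref{zeta}. This gives
\[
\varrho_{ij}\le|\pi_{ij}|+b_{ij},\qquad b_{ij}^2=C\sum_{t_j<t_l<t_i}m_l\pi_{il}^2\varrho_{lj}^2 .
\]
By \eqref{pi} we have $\la\pi_{\cdot l}^2\ra_t\lesssim(t-t_l)^{-1/2}$. Averaging over $i$ and using Gronwall's lemma yields the third bound. Hence $\la b_{\cdot j}^2\ra_t\lesssim1$, which gives the second.

For the first bound let $y(s)=s\max\{\varrho_{ij}^2:\tau_{ij}=s\}$. The terms of $b_{ij}^2$ with $\tau_{lj}\le\tau_{ij}/2$ add up to $O(\tau_{ij}^{-1})$, by the third bound. In the remaining terms we use $\la\pi_{i\cdot}^2\ra_{t_l}\lesssim\tau_{il}^{-1/2}$. We obtain $y(s)\lesssim1+\delta\sum_rr^{-1/2}y(s-r)$, so $y\lesssim1$.
\end{proof}

\begin{lemma}\label{l:id}
For directions $a,b,c$ at stage $j$ we have $V_j'a=\E\,\Phi'(u)\hat a$, and
\begin{align}
V_j'a&=\E\Big[\Phi'(u)a+\sum_{l\ge j}m_l\,a_l\,(f_l'Y_l+\sigma_l\sigma_l'Z_l)\Big],\label{id1}\\
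V_j''(a,b)&=\E\Big[\Phi''(u)(\hat a,\hat b)+\sum_{l\ge j}m_l\,\hat a_l\hat b_l\,(f_l''Y_l+\sigma_l\sigma_l''Z_l)\Big],\label{id2}\\
V_j'''(a,b,c)&=\E\Big[\Phi'''(u)(\hat a,\hat b,\hat c)+\sum_{l\ge j}m_l\,\hat a_l\hat b_l\hat c_l\big(f_l'''Y_l+(\sigma_l\sigma_l'''+3\sigma_l'\sigma_l'')Z_l\big)\notag\\
&\qquad\quad+\sum_{l\ge j}m_l\sum_{\rm cyc}\hat a_l\hat b_l\big(f_l''Y_l[c]+\sigma_l\sigma_l''Z_l[c]\big)\Big].\label{id3}
\end{align}
Here $l$ runs over bulk cells, and the inner sum in \eqref{id3} runs over the cyclic permutations of $(a,b,c)$.
\end{lemma}

\begin{proof}
Differentiating $V_j(\theta)=\E V_{j+1}(\theta+\pi_j\alpha_j(\theta_j))$ gives
\begin{align*}
V_j'a&=\E\,V'_{j+1}a^{j+1}=\E\big[V_{j+1}'a+a_j\alpha_j'Y_j\big],\\
V_j''(a,b)&=\E\big[V_{j+1}''(a^{j+1},b^{j+1})+a_jb_j\alpha_j''Y_j\big],\\
V_j'''(a,b,c)&=\E\Big[V'''_{j+1}(a^{j+1},b^{j+1},c^{j+1})+a_jb_jc_j\alpha_j'''Y_j+\sum_{\rm cyc}a_jb_j\alpha_j''Y_j[c]\Big].
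\end{align*}
Gaussian integration by parts shows that
\[
\E[w_jY_j]=m_j\sigma_j\E Z_j,\qquad\E\big[w_jY_j[c]\big]=m_j\E\big[\sigma_jZ_j[c]+\sigma_j'c_jZ_j\big].
\]
Insert these formulas and iterate over $j$.
\end{proof}

Note that the direction in \eqref{id1} is not transported. Note also that no derivative on the right of \eqref{id2} or \eqref{id3} has higher order than the one on the left.

\begin{proposition}\label{p:der}
Let $i,j$ be bulk cells with $t_i>t_j$, and put $\omega_{ij}=s_j^{-1/2}+\log(eT/\tau_{ij})$. Uniformly in the starting value,
\[
|Y_j|+|Z_j|\lesssim s_j^{-1/2},\qquad\|Y_{ij}\|_{L^2(\Omega)}\lesssim s_i^{-1/2},\qquad\|Z_{ij}\|_{L^2(\Omega)}\lesssim s_i^{-1/2}\omega_{ij}.
\]
\end{proposition}

\begin{proof}
By {\bf(T)} and Lemma \ref{l:tan}, $|Y_j|\lesssim\la\varrho_{\cdot j}^2\ra_T^{1/2}\lesssim s_j^{-1/4}$. Let $y(s)$ be the supremum of $|Z_j|$ over all states and all cells with $s_j=s$. Identity \eqref{id2} with $a=b=\pi_j$ gives
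\[
y(s)\lesssim s^{-1/2}+\delta\sum_{0<r<s}r^{-1/2}\big((s-r)^{-1/2}+y(s-r)\big).
\]
The first assertion follows by Gronwall's lemma.

For the other two we apply Lemma \ref{l:id} at stage $i+1$, conditionally on $w_1,\dots,w_i$. Bounds for $\zeta_{li}$, $Y_{li}$ and $Z_{li}$ are uniform in the starting value, so they also hold conditionally. We use the conditional H\"older inequality, with exponent $4$ for the factors $\zeta$ and exponent $2$ for the remaining factor, and then take $L^2(\Omega)$-norms. Every term in the sums contains a factor $\zeta_{li}$, so only cells with $t_l>t_i$ contribute.

From \eqref{id2} we obtain
\[
\|Y_{ij}\|_{L^2(\Omega)}\lesssim s_i^{-1/4}s_j^{-1/4}+\sum_lm_l\varrho_{li}\varrho_{lj}s_l^{-1/2}\lesssim s_i^{-1/2}.
\]
Let $\Gamma_{ij}<\infty$ be the supremum of $\|Z_{ij}\|_{L^2(\Omega)}$ over all starting values. From \eqref{id3} we obtain
\begin{align*}
\Gamma_{ij}\lesssim s_i^{-1/2}s_j^{-1/2}&+\sum_lm_l\big(\varrho_{li}^2\varrho_{lj}+\varrho_{li}^2+\varrho_{li}\varrho_{lj}\big)s_l^{-1/2}\\
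&+\sum_lm_l\big(\varrho_{li}^2\Gamma_{lj}+\varrho_{li}\varrho_{lj}\Gamma_{li}\big).
\end{align*}
Write $r=\tau_{li}$. By Lemma \ref{l:tan}, the first sum is at most a constant times
\[
1+\delta\sum_{0<r<s_i}r^{-1/2}(r+\tau_{ij})^{-1/2}(s_i-r)^{-1/2}\lesssim s_i^{-1/2}\log(eT/\tau_{ij}).
\]

Now let $M=\max_{i,j}e^{-\beta s_i}s_i^{1/2}\Gamma_{ij}/\omega_{ij}$. We have $\omega_{lj}\le\omega_{ij}$ and $\omega_{li}\lesssim s_i^{-1/2}+r^{-1/4}$. Since $(r+\tau_{ij})s_i\ge rs_j$, it follows that
\[
r^{-1/2}\omega_{lj}+(r+\tau_{ij})^{-1/2}\omega_{li}\lesssim r^{-3/4}\omega_{ij}.
\]
Hence, by \eqref{gr}, the second sum is at most
\[
CMe^{\beta s_i}\omega_{ij}\,\delta\sum_{0<r<s_i}r^{-3/4}e^{-\beta r}(s_i-r)^{-1/2}\le C\beta^{-1/4}Me^{\beta s_i}s_i^{-1/2}\omega_{ij}.
\]
Thus $M\le C+C\beta^{-1/4}M$, with $C$ independent of $\beta$. It remains to choose $\beta$ large.
\end{proof}

\section{Weak error estimates}\label{s:main}

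Throughout this section $u_0\in L^\infty(0,1)$, and $D$ is any number with
\[
k+\|R(0)-R_0(0)\|_{\infty\to\infty}\le D\le\tfrac12 .
\]
We put $L=\log(1/D)$ and $\eps(\tau)=\min\{1,D/\tau\}$.

\begin{theorem}\label{t:one}
Assume {\bf(A)} and {\bf(T)}, and let $f,\sigma\in C_b^3$. Then
\[
|\E\Phi(u(T))-\E\Phi(U^N)|\lesssim D^{1/2}.
\]
\end{theorem}

\begin{theorem}\label{t:two}
Assume {\bf(A)} and {\bf(L)}, and let $f,\sigma\in C_b^5$. Let $\Phi$ be as in \eqref{Phi}, and suppose that $\psi(x,\cdot)$ also has uniformly bounded continuous derivatives of orders $4$ and $5$. Let $\tilde U^N$ be given by \eqref{scheme} with the coefficients \eqref{corr}. Let $\tilde\Phi$ be given by \eqref{Phi} with $\psi$ replaced by $\psi-\frac12v\sigma^2\psi''$. Then
\[
|\E\Phi(u(T))-\E\tilde\Phi(\tilde U^N)|\lesssim D\log^2D .
\]
\end{theorem}

The operator $A_0$ enters the proofs only through the next proposition, which is proved at the end of the section. For a kernel $\kappa$ and fixed times $t'<t$, put
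\[
|\kappa|_\infty=\sup_{x,y}|\kappa|,\qquad|\kappa|_1=\sup_x\int|\kappa|\,dy+\sup_y\int|\kappa|\,dx .
\]

\begin{proposition}\label{p:ker}
Assume {\bf(A)}. For all real $t'<t$, with $\tau=t-t'$,
\begin{equation}\label{ker}
|q|_1+\tau^{1/2}|q|_\infty\lesssim1,\qquad|q-p|_1+\tau^{1/2}|q-p|_\infty\lesssim\eps(\tau).
\end{equation}
For $t>0$ we have $\|g_q(t)-g_p(t)\|_\infty\lesssim\eps(t)$. The function $v$ in \eqref{v} satisfies $\|v\|_\infty\lesssim D^{1/2}$ and
\begin{equation}\label{vt}
\Big|v(x)-\int_{(0,t)\times(0,1)}(q^2-p^2)(z,z')\,dz'\Big|\lesssim Dt^{-1/2},\qquad z=(t,x).
\end{equation}
If {\bf(L)} holds as well, then $|x-y|\,|q(z,z')|\lesssim1$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{t:one} and \ref{t:two}]
There are five parts. Theorem \ref{t:one} is reached in Part 3.

\subsection*{Part 1. Reduction to finite systems}
Take $n$ so large that $1/n\le\delta^{1/2}$ and $\delta\le D$. Let $w_j$ be the $\xi$-measure of the bulk cell $j$. For $\kappa\in\{p,q\}$, let $\kappa^n_{ij}$ be the average of $\kappa$ over the product of cells $i$ and $j$ if $\tau_{ij}\ge2\delta$, and let $\kappa^n_{ij}=0$ otherwise. Let $g_p^n$, $g_q^n$ and $v^n$ be the cell averages of $g_p$, $g_q$ and $v$. For $\gamma\in[0,1]$ put
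\[
\pi=(1-\gamma)p^n+\gamma q^n,\qquad g=(1-\gamma)g_p^n+\gamma g_q^n .
\]
A dot denotes the derivative in $\gamma$. By \eqref{heat1} and \eqref{ker}, the matrix $\pi$ satisfies \eqref{pi}, and
\begin{equation}\label{dpi}
\tau_{ij}^{1/2}|\dot\pi_{ij}|+\la|\dot\pi_{\cdot j}|\ra_{t_i}+\la|\dot\pi_{i\cdot}|\ra_{t_j}\lesssim\eps(\tau_{ij}),\qquad|\dot g_i|\lesssim\eps(t_i+\delta).
\end{equation}

For Theorem \ref{t:one} we take $f_j=f$ and $\sigma_j=\sigma$, and keep $\Phi$ fixed. For Theorem \ref{t:two} we put
\begin{gather*}
c_i(\gamma)=\sum_jm_j\dot\pi_{ij}\pi_{ij},\qquad e_i=v^n_i-\sum_jm_j\big((q^n_{ij})^2-(p_{ij}^n)^2\big),\\
v_i(\gamma)=2\int_0^\gamma c_i(\gamma')\,d\gamma'+\gamma e_i .
\end{gather*}
Then $v_i(0)=0$ and $v_i(1)=v_i^n$. Since $\int_0^\infty\eps(\tau)\tau^{-1/2}d\tau=4D^{1/2}$, the numbers $c_i$, $e_i$ and $v_i$ are all $O(D^{1/2})$. On cell $i$ we define $f_i$, $\sigma_i$ and $\psi_i$ by the correction formulas, with $v_i(\gamma)$ in place of $v$. For terminal cells we also average $\psi_i$ over $x$ in the cell, so that $\Phi(u)=\varphi(\sum_{t_i=T}m_i\psi_i(u_i))$.

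In both cases the assumptions of Section \ref{ss:finite} hold uniformly in $n$ and $\gamma$. Let $J(\gamma)=V_1(g)$.

We claim that, as $n\to\infty$, $J(0)$ and $J(1)$ converge to the two expectations to be compared. Let $\gamma\in\{0,1\}$. Viewed as a step function $u^n$, the solution of \eqref{rec} with $\theta^1=g$ solves \eqref{volt} with the averaged data. The averaged kernels, inputs and $v^n$ converge in $L^2$, and so do their terminal parts. Let $u$ be the corresponding solution of \eqref{volt} with the original data, and put $y_n(t)=\E\|u^n(t)-u(t)\|_2^2$. The coefficients are bounded and Lipschitz, so the $y_n$ are uniformly bounded, and It\^o's isometry gives
\[
y_n(t)\le\eta_n(t)+C\int_0^t(t-s)^{-1/2}y_n(s)\,ds,\qquad \int_0^T\eta_n\,dt+\eta_n(T)\to0 .
\]
Hence $y_n\to0$ in $L^1(0,T)$, and therefore $y_n(T)\to0$. The test functions are Lipschitz on $L^2$ and converge uniformly, which proves the claim. It is thus enough to estimate $\dot J$.

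\subsection*{Part 2. The derivative along the segment}
Differentiate the recursion for $V_j$ in $\gamma$, sum over $j$, and integrate by parts in $w_j$. The result is
\begin{equation}\label{Jdot}
\dot J=V_1'(g)\dot g+\mathcal C+\sum_jm_j\E\big[f_jV'_{j+1}\dot\pi_j+\sigma_j^2V_{j+1}''(\dot\pi_j,\pi_j)\big].
\end{equation}
Here $V_{j+1}$ is evaluated at $\theta^{j+1}$, and
\[
\mathcal C=\E\dot\Phi(u)+\sum_jm_j\E\big[\dot f_jY_j+\sigma_j\dot\sigma_jZ_j\big].
\]
For bulk cells put $\Lambda_i=f_i''Y_i+(\sigma_i\sigma_i')'Z_i$. Differentiating \eqref{id1} at stage $j+1$ in the direction $\pi_j$, we find
\[
V_{j+1}''(\dot\pi_j,\pi_j)=\E\Big[\Phi''(u)(\dot\pi_j,\zeta_j)+\sum_im_i\dot\pi_{ij}\big(\zeta_{ij}\Lambda_i+f_i'Y_{ij}+\sigma_i\sigma_i'Z_{ij}\big)\,\Big|\,\theta^{j+1}\Big].
\]

Insert this and \eqref{id1} into \eqref{Jdot}. By \eqref{dpi} and Proposition \ref{p:der}, we have $V_1'(g)\dot g=O(DL)$. The terms with $Y_{ij}$ and $Z_{ij}$, and the bulk part of $V_{j+1}'\dot\pi_j$, contribute at most a constant times
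\begin{align*}
\sum_{i,j}m_im_j|\dot\pi_{ij}|s_i^{-1/2}\omega_{ij}
&\lesssim\int_0^T\eps(\tau)\int_0^Ts^{-1/2}\Big((s+\tau)^{-1/2}+\log\frac{eT}\tau\Big)ds\,d\tau\\
&\lesssim\int_0^T\eps(\tau)\log\frac{eT}\tau\,d\tau\lesssim DL^2 .
\end{align*}
We conclude that
\begin{equation}\label{main}
\begin{aligned}
\dot J=\mathcal C&+\sum_{i,j\ \rm bulk}m_im_j\dot\pi_{ij}\,\E\big[\sigma_j^2\zeta_{ij}\Lambda_i\big]\\
&+\sum_jm_j\E\big[f_j\Phi'(u)\dot\pi_j+\sigma_j^2\Phi''(u)(\dot\pi_j,\zeta_j)\big]+O(DL^2).
\end{aligned}
\end{equation}

\subsection*{Part 3. End of the proof of Theorem \ref{t:one}}
Here $\mathcal C=0$. We have $|\Lambda_i|\lesssim s_i^{-1/2}$ and $\varrho_{ij}\lesssim\tau_{ij}^{-1/2}$. Also $\la\dot\pi_{\cdot j}^2\ra_T^{1/2}\lesssim\eps(s_j)s_j^{-1/4}$ and $\la\varrho_{\cdot j}^2\ra_T^{1/2}\lesssim s_j^{-1/4}$. So both sums in \eqref{main} are at most a constant times $\int_0^T\eps(\tau)\tau^{-1/2}d\tau$. Hence $\dot J=O(D^{1/2})$.

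\subsection*{Part 4. The leading term}
From now on we are in the setting of Theorem \ref{t:two}. For terminal cells put $\Lambda_i=\nabla\varphi\cdot\psi_i''(u_i)$, where $\nabla\varphi$ is evaluated at $\sum_{t_l=T}m_l\psi_l(u_l)$. Then
\begin{align*}
\Phi'(u)\dot\pi_j&=O\big(\la|\dot\pi_{\cdot j}|\ra_T\big),\\
\Phi''(u)(\dot\pi_j,\zeta_j)&=\sum_{t_i=T}m_i\dot\pi_{ij}\zeta_{ij}\Lambda_i+O\big(\la|\dot\pi_{\cdot j}|\ra_T\la|\zeta_{\cdot j}|\ra_T\big).
\end{align*}
At a cost of $O(DL)$ we may therefore drop the second sum in \eqref{main}, and let $i$ run over all cells in the first.

Put $\nu_i=s_i^{-1/2}$ for bulk cells and $\nu_i=1$ for terminal cells. Note that $\omega_{il}\lesssim\tau_{il}^{-1/2}$. Thus \eqref{dw}, Lemma \ref{l:tan} and Proposition \ref{p:der} give, for all cells $i$,
\begin{equation}\label{Lam}
|\Lambda_i|\lesssim\nu_i,\qquad\|\partial_{w_l}\Lambda_i\|_{L^2(\Omega)}\lesssim\nu_i\tau_{il}^{-1/2}\quad(t_l<t_i).
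\end{equation}
We shall prove, by three replacements, that for $t_j<t_i$
\begin{equation}\label{claim}
\big|\E[\sigma_j^2\zeta_{ij}\Lambda_i]-\pi_{ij}\E[\sigma^2(u_i)\Lambda_i]\big|\lesssim\nu_i\big(L+(t_j+\delta)^{-1/2}\big)\big(1+(D/\tau_{ij})^{1/2}\big).
\end{equation}

\subsubsection*{Part 4a}
Since $\sigma_j^2=\sigma^2(u_j)+O(D^{1/2})$, replacing $\sigma_j^2$ by $\sigma^2(u_j)$ costs $O(\nu_iD^{1/2}\tau_{ij}^{-1/2})$.

\subsubsection*{Part 4b}
Next we replace $\zeta_{ij}$ by $\pi_{ij}$. By \eqref{zeta} and integration by parts in $w_l$,
\[
\E\big[\sigma^2(u_j)(\zeta_{ij}-\pi_{ij})\Lambda_i\big]=\sum_{t_j<t_l<t_i}m_l\pi_{il}\,\E\big[\sigma^2(u_j)\zeta_{lj}\,(f_l'\Lambda_i+\sigma_l'\,\partial_{w_l}\Lambda_i)\big].
\]
We have $\la|\pi_{i\cdot}|\varrho_{\cdot j}\ra_{t_l}\lesssim\min\{\tau_{il}^{-1/2},\tau_{lj}^{-1/2}\}\lesssim\tau_{ij}^{-1/2}$. By \eqref{Lam}, the right-hand side is at most
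\[
C\nu_i\tau_{ij}^{-1/2}\,\delta\sum_{0<r<\tau_{ij}}r^{-1/2}\lesssim\nu_i .
\]

\subsubsection*{Part 4c}
Finally we replace $\sigma^2(u_j)$ by $\sigma^2(u_i)$. Write
\[
\sigma^2(u_j)-\sigma^2(u_i)=(u_j-u_i)\Theta,\qquad\Theta=\int_0^1(\sigma^2)'\big(u_i+s(u_j-u_i)\big)\,ds .
\]
Then $\Theta$ is bounded, and $\|\partial_{w_l}\Theta\|_{L^2(\Omega)}\lesssim\varrho_{il}+\varrho_{jl}$. Moreover,
\[
u_j-u_i=g_j-g_i+\sum_l(\pi_{jl}-\pi_{il})(m_lf_l+w_l\sigma_l).
\]

Put $\Delta=|x_i-x_j|+\tau_{ij}^{1/2}+D^{1/2}$. We use \eqref{heat3} for $p^n$ and $g_p^n$, and \eqref{dpi} for the remainders. Recalling that $1/n\le\delta^{1/2}\le D^{1/2}$, we obtain
\[
|g_j-g_i|\lesssim\Delta\,(t_j+\delta)^{-1/2},\qquad\la|\pi_{j\cdot}-\pi_{i\cdot}|\ra_{t_l}\lesssim\min\{1,\Delta\tau_{jl}^{-1/2}\}\quad(t_l<t_j).
\]
These bounds are trivial when $t_j=0$ or $\tau_{jl}=\delta$, respectively. For $t_j\le t_l<t_i$ we have $\pi_{jl}=\varrho_{jl}=0$. Integration by parts in each $w_l$, together with \eqref{Lam}, now yields
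\begin{align*}
\big|\E[(u_j-u_i)\Theta\Lambda_i]\big|
&\lesssim\nu_i\Big(\frac{\Delta}{(t_j+\delta)^{1/2}}+\int_0^T\min\Big\{1,\frac\Delta{r^{1/2}}\Big\}\frac{dr}{r^{1/2}}+\int_0^{\tau_{ij}}\frac{dr}{r^{1/2}}\Big)\\
&\lesssim\nu_i\,\Delta\,\big((t_j+\delta)^{-1/2}+L\big).
\end{align*}
By \eqref{heat1} and the last assertion of Proposition \ref{p:ker}, we have $|x_i-x_j||\pi_{ij}|\lesssim1$. Hence $|\pi_{ij}|\Delta\lesssim1+(D/\tau_{ij})^{1/2}$, and \eqref{claim} follows.

\subsection*{Part 5. Cancellation}
The function $\eps_1(\tau)=\eps(\tau)(1+(D/\tau)^{1/2})$ has integral $O(DL)$ over $(0,T)$. Multiply \eqref{claim} by $m_im_j|\dot\pi_{ij}|$ and sum. The bulk cells $i$ contribute at most a constant times
\[
\int_0^T\eps_1(\tau)\int_\tau^T(T-t)^{-1/2}\big(L+(t-\tau)^{-1/2}\big)\,dt\,d\tau\lesssim DL^2 .
\]
The terminal cells contribute at most a constant times
\[
\int_0^T\eps_1(\tau)\big(L+(T-\tau)^{-1/2}\big)\,d\tau\lesssim DL^2 .
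\]
Therefore
\begin{equation}\label{last}
\dot J=\mathcal C+\sum_im_ic_i\,\E[\sigma^2(u_i)\Lambda_i]+O(DL^2).
\end{equation}

Since $\dot v_i=2c_i+e_i$, the definition of the coefficients gives
\begin{align*}
\dot f_i&=-(c_i+\tfrac12e_i)\,\sigma^2f_i''+O(D),\\
\sigma_i\dot\sigma_i&=-(c_i+\tfrac12e_i)\,\sigma^2(\sigma_i\sigma_i')'+O(D),\\
\dot\psi_i&=-(c_i+\tfrac12e_i)\,\sigma^2\psi_i''+O(D).
\end{align*}
Hence $\mathcal C=-\sum_im_i(c_i+\frac12e_i)\E[\sigma^2(u_i)\Lambda_i]+O(D)$. The terms with $c_i$ cancel in \eqref{last}, and so
\[
|\dot J|\lesssim DL^2+\sum_im_i\nu_i|e_i| .
\]
The step functions $(e_i)$ are uniformly bounded. As $n\to\infty$, they converge in $L^1$, both in the bulk and at time $T$, to the function estimated in \eqref{vt}. Thus the last sum has upper limit $O(D)$. By Part 1 the proof is complete.
\end{proof}

\begin{remark}
The same proof works with $v_i(\gamma)-v_i^n$ in place of $v_i(\gamma)$. It then shows that the uncorrected scheme approximates, with weak error $O(D\log^2D)$, the equation and test function obtained from the correction formulas with $-v$ in place of $v$. This identifies the leading error of the standard method.
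\end{remark}

We now turn to the kernel bounds. The identity \eqref{resid} below, and its use in a Cauchy integral, are taken from \cite[Section 3]{CH}.

\begin{proof}[Proof of Proposition \ref{p:ker}]
Let $m\ge1$ and $t=mk$. Let $\mathcal K$ be the upward oriented contour formed by the arc $|\lambda|=1/(2t)$, $|\arg\lambda|\le\vartheta$, and the two rays $\arg\lambda=\pm\vartheta$, $|\lambda|\ge1/(2t)$. Then
\[
B^m=\frac1{2\pi i}\int_{\mathcal K}(1-k\lambda)^{-m}R_0(\lambda)\,d\lambda ,
\]
and the same formula with $R$ in place of $R_0$ represents $(I-kA)^{-m}$. On $\mathcal K$ we have $|1-k\lambda|^{-m}\lesssim(1+t|\lambda|)^{-\min\{m,2\}}$. So {\bf(A)} gives
\[
\|B^m\|_{\infty\to\infty}+t^{1/2}\|B^m\|_{1\to\infty}\lesssim1 .
\]
In the same way, {\bf(L)} shows that $|x-y|$ times the kernel of $B^m$ is bounded. Letting $\lambda\to\infty$ in {\bf(A)} gives $\|P_0\|_{\infty\to\infty}\le K$.

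The resolvent equations for $R$ and $R_0$ imply
\begin{equation}\label{resid}
R(\lambda)-R_0(\lambda)=[I-\lambda R_0(\lambda)]\,[R(0)-R_0(0)]\,[I-\lambda R(\lambda)].
\end{equation}
Thus $\|R(\lambda)-R_0(\lambda)\|_{\infty\to\infty}\lesssim D$ on the whole sector. For $m\ge2$ it follows that $\|B^m-(I-kA)^{-m}\|_{\infty\to\infty}\lesssim D/t$.

Next, $(I-kA)^{-m}=\E S(\eta)$, where $\eta$ is a gamma variable with mean $t$ and variance $tk$. By \eqref{heat2}, treating $\eta\ge t/2$ and $\eta<t/2$ separately,
\[
\|S(\eta)-S(t)-(\eta-t)AS(t)\|_{\infty\to\infty}\lesssim(\eta-t)^2/t^2 .
\]
Hence $\|(I-kA)^{-m}-S(t)\|_{\infty\to\infty}\lesssim k/t$. Altogether, $\|B^m-S(t)\|_{\infty\to\infty}\lesssim\eps(t)$; for $m=1$ this is trivial, since $\eps(k)=1$. By symmetry the same bound holds on $L^1$.

For $m\ge2$ write $m=m_1+m_2$ with $|m_1-m_2|\le1$. Then
\[
B^m-S(t)=\big(B^{m_1}-S(m_1k)\big)S(m_2k)+B^{m_1}\big(B^{m_2}-S(m_2k)\big).
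\]
This gives $\|B^m-S(t)\|_{1\to\infty}\lesssim t^{-1/2}\eps(t)$, which is again trivial for $m=1$.

In the definition of $q$ we have $|\tau-mk|<k$. If $m\le1$, then $\eps(\tau)\ge\frac12$, and \eqref{ker} follows from the separate bounds for $p$ and $q$. If $m\ge2$, we use \eqref{heat2} to pass from $S(mk)$ to $S(\tau)$. This proves \eqref{ker}, and the bound for $g_q-g_p$ follows in the same way.

Finally, for $\mu>0$ we have
\[
k\sum_{m\ge1}(1+k\mu)^{-2m}=\frac12\Big(\frac1\mu-\frac1{\mu+2/k}\Big),\qquad\int_0^\infty e^{-2\mu\tau}d\tau=\frac1{2\mu}.
\]
Expanding in eigenfunctions, we find $v(x)=\int_{(-\infty,t)\times(0,1)}(q^2-p^2)(z,z')\,dz'$. By \eqref{ker}, $\int|q^2-p^2|\,dy\lesssim\eps(\tau)\tau^{-1/2}$. Integrating over $\tau>0$ gives $\|v\|_\infty\lesssim D^{1/2}$, and integrating over $\tau>t$ gives \eqref{vt}.
\end{proof}

\section{Finite elements}\label{s:fem}

Let $h=1/J$ with $J\ge2$ an integer. Let $X_0$ be the space of continuous functions that vanish at $0$ and $1$ and are linear between the nodes $ih$. Define $A_0$ by $(A_0\chi_1,\chi_2)=-(\chi_1',\chi_2')$. We assume that $h^2+k\le\frac12$.

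\begin{theorem}\label{t:fem}
For this choice of $A_0$ the following hold.
\begin{enumerate}
\item If $f,\sigma\in C_b^3$ and $\Phi$ satisfies {\bf(T)}, then
\[
|\E\Phi(u(T))-\E\Phi(U^N)|\lesssim h+k^{1/2}.
\]
\item For $f=0$, $\sigma=1$, $u_0=0$ and $\Phi(u)=\int_0^1\cos u(x)\,dx$, the reverse inequality holds when $h$ and $k$ are small enough.
\item If $f$, $\sigma$ and $\Phi$ are as in Theorem \ref{t:two}, then
\[
|\E\Phi(u(T))-\E\tilde\Phi(\tilde U^N)|\lesssim(h^2+k)\log^2(h^2+k).
\]
On $[ih,(i+1)h]$ the correction is given by
\begin{equation}\label{vfem}
v(x)=-\frac{(x-ih)((i+1)h-x)}{2h}-\frac12\,r_0(2/k;x,x).
\end{equation}
\end{enumerate}
\end{theorem}

With $k\approx h^2$, a bias $\epsilon$ thus requires about $\epsilon^{-3}$ space-time unknowns for the standard method. For the corrected method, $\epsilon^{-3/2}$ unknowns suffice, up to logarithms. We do not know whether the logarithms are needed. The integrals in \eqref{scheme} are assumed to be computed exactly.

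Maximum norm resolvent estimates for finite elements are classical; see \cite{CLT}. On a uniform mesh, all the bounds we need have a short proof.

\begin{lemma}\label{l:fem}
Conditions {\bf(A)} and {\bf(L)} hold with $\vartheta=3\pi/4$ and with $K$ independent of $h$.
\end{lemma}

\begin{proof}
In the sector we have $|\lambda a+b|\gtrsim|\lambda|a+b$ for $a,b\ge0$. Hence $\chi=R_0(\lambda)g$ satisfies
\[
|\lambda|^{1/2}\|\chi\|_\infty^2\le|\lambda|\|\chi\|_2^2+\|\chi'\|_2^2\lesssim\|g\|_1\|\chi\|_\infty .
\]
This is the second bound in {\bf(A)}. It also gives {\bf(L)} for $|\lambda|\le1$.

Let $\chi_i$ be the hat functions. Then $r_0(\lambda;x,y)=\sum_{i,j}\chi_i(x)H_{ij}\chi_j(y)$, where $H$ is the inverse of the matrix with entries $\lambda(\chi_i,\chi_j)+(\chi_i',\chi_j')$. By odd reflection,
\[
H_{ij}=\sum_{l\in\mathbb Z}\big(G_{i-j+2lJ}-G_{i+j+2lJ}\big),\qquad G_j=\frac1{2\pi}\int_{-\pi}^\pi\frac{e^{\mathrm{i}j\theta}}{b(\theta)}\,d\theta,
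\]
where $b(\theta)=\lambda h(2+\cos\theta)/3+(2-2\cos\theta)/h$. For $\theta\in[-\pi,\pi]$ we have $|b(\theta)|\gtrsim|\lambda|h+\theta^2/h$.

Put $\mu=\min\{|\lambda|^{1/2},1/h\}$. For real $\eta$ with $|\eta|\le c\mu h$ and $c\le1$,
\[
|b(\theta+\mathrm{i}\eta)-b(\theta)|\lesssim|\lambda|h|\eta|+(|\theta||\eta|+\eta^2)/h\lesssim c\,(|\lambda|h+\theta^2/h).
\]
So for a small absolute constant $c$ we may shift the path of integration by $\pm\mathrm{i}c\mu h$. This gives
\[
|G_j|\lesssim\mu|\lambda|^{-1}e^{-c\mu h|j|}.
\]
Consequently $\int|r_0(\lambda;x,y)|\,dy\lesssim h\sum_j|G_j|\lesssim|\lambda|^{-1}$, which completes {\bf(A)}. If $|\lambda|\ge1$, then $\mu\ge1$, and summing over $l$ gives $|r_0(\lambda;x,y)|\lesssim\mu|\lambda|^{-1}e^{-c\mu|x-y|}$. This implies {\bf(L)}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fem}]
In one dimension the Ritz projection coincides with nodal interpolation. So $R_0(0)g$ is the interpolant of $R(0)g$, and
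\[
\|R(0)-R_0(0)\|_{\infty\to\infty}\le h^2/8 .
\]
We may therefore take $D=h^2+k$. The estimates in (1) and (3) now follow from Lemma \ref{l:fem} and Theorems \ref{t:one} and \ref{t:two}. Moreover, $r_0(0;\cdot,\cdot)$ is the bilinear interpolant of $r(0;x,y)=\min\{x,y\}-xy$. This gives \eqref{vfem}.

In (2), both $u(T,x)$ and $U^N(x)$ are centred Gaussian variables. The first has variance at most $\frac18$. By \eqref{vt}, the variance of the second differs from it by $v(x)+O(D)$, and $v\le0$ by \eqref{vfem}. By convexity of $s\mapsto e^{-s/2}$,
\[
\E\Phi(U^N)-\E\Phi(u(T))\ge\tfrac12e^{-1/16}\|v\|_1-CD .
\]
The eigenvalues of $-A_0$ are
\[
\mu_m=\frac6{h^2}\,\frac{1-\cos m\pi h}{2+\cos m\pi h}\le3\pi^2m^2,\qquad1\le m<J .
\]
Hence
\[
\|v\|_1=\frac h{12}+\frac12\sum_{m=1}^{J-1}\frac1{\mu_m+2/k}\gtrsim h+k^{1/2}.
\]
Indeed, for $k\le h^2$ the first term suffices. For $k>h^2$ the sum contains at least a constant times $k^{-1/2}$ terms of size $\gtrsim k$. Since $D=o(h+k^{1/2})$, assertion (2) follows.
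\end{proof}

\end{document}
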